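\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}

\title[Poissonian subsequences]{The subsequences along which the fractional
parts of $\boldsymbol{n^d\alpha}$ are Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $\alpha$ with approximations $|\alpha-b_j/q_j|<q_j^{-d-1}$, Fassina, Kim
and Zaharescu decided when $n^d\alpha\bmod1$ is Poissonian along some sequence
$N_j=q_j^{1+o(1)}$. We determine all such sequences, for arbitrary denominators
and under a weaker Diophantine hypothesis, whose exponent we show to be optimal.
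We also give a necessary and sufficient condition for the spacings themselves
to be Poisson. Large square factors of $q_j$ are no obstruction to it.
\end{abstract}
\subjclass[2020]{Primary 11K06. Secondary 11J71, 11L07, 60G55.}
\keywords{Correlations, fractional parts, local spacings, power residues,
exponential sums.}
\maketitle

\section{Introduction}

Let $d\ge2$ be an integer. For typical $\alpha$, the points $n^d\alpha\bmod1$,
$1\le n\le N$, are expected to resemble independent random points at the scale
$1/N$. Rudnick and Sarnak \cite{RS98} confirmed this for the pair correlation
and almost every $\alpha$. For $d=2$, Hille \cite{H26} has obtained the pair
correlation for every $\alpha$ of irrationality exponent less than $3$. Lutsko,
Rome and Technau \cite{LRT26} treat the $m$-level correlation for almost every
$\alpha$ when $d>(2m)^{4m}$. Here we are concerned with a fixed $d$ and all
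levels at once. The known results then require $\alpha$ to be very close to
rational numbers.

For $f\in C_c^\infty(\R^{m-1})$ put
\[
R^{(m)}(N,d,\alpha,f)=\frac1N
\sum_{\substack{n_1,\dots,n_m\le N\\ \text{distinct}}}\
\sum_{\bm l\in\Z^{m-1}}
f\Big(\big(N(n_i^d\alpha-n_{i+1}^d\alpha+l_i)\big)_{i<m}\Big).
\]
As in \cite{FKZ}, $n^d\alpha\bmod1$ is {\bf Poissonian along $N_j$} if
$R^{(m)}(N_j,d,\alpha,f)\to\int f$ for all $m\ge2$ and all $f$. It is
{\bf Poissonian with respect to} $(b_j/q_j)$ if this happens for some $N_j$
with $\log N_j/\log q_j\to1$.

The spacings are described by the point process
\[
\X=\big\{N(n^d\alpha+l-x):\ 1\le n\le N,\ l\in\Z\big\},
\]
where $x$ is uniform in $[0,1)$ and points are counted with multiplicity. We say
that $n^d\alpha\bmod1$ has {\bf Poisson spacings along $N_j$} if $\X$ converges
in distribution to the Poisson process of intensity $1$. The normalized gaps
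$\gamma_n$ then have the exponential limit law, as one sees by differentiating
the convex function
$\Prob(\X\cap(0,L]=\emptyset)=N^{-1}\sum_n(\gamma_n-L)_+$. Being Poissonian
means that the factorial moment measures of $\X$ converge to Lebesgue measure.
By the method of moments, it implies Poisson spacings.

Suppose that $|\alpha-b_j/q_j|<q_j^{-d-1}$, and let $\tilde q_j$ be the
squarefree part of $q_j$. Fassina, Kim and Zaharescu \cite[Theorem 5.1]{FKZ}
proved that $n^d\alpha\bmod1$ is Poissonian with respect to $(b_j/q_j)$ exactly
when $\log\tilde q_j/\log q_j\to1$. The case $d=2$ is due to Rudnick, Sarnak and
Zaharescu \cite{RSZ01} for prime $q_j$, and to Zaharescu \cite{Z03} in general.
For Liouville approximations the answer is therefore the same for all $d$
\cite[Theorem 1.1]{FKZ}. These theorems do not say which sequences $N_j$ work,
whether the Diophantine hypothesis is needed, or what the spacings do when the
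correlations diverge. We answer these three questions.

Let $N_j\to\infty$ and let $b_j/q_j$ be reduced fractions. We usually drop the
index $j$, on which $\alpha$ may also depend. Put
\begin{equation}\label{param}
s=\frac qN,\qquad M=N^d|q\alpha-b|,\qquad H=s+M,\qquad
N^*=N\Big(\frac sH\Big)^{1/d}.
\end{equation}
For $n\le N^*$ the numbers $n^d\alpha$ and $n^db/q$ differ by at most $1/N$.
Our only hypothesis is
\begin{equation}\label{hyp}
H\le N^{o(1)}.
\end{equation}
It holds for every sequence $N=q^{1+o(1)}$ if $|\alpha-b/q|\le q^{-d-1+o(1)}$,
and it also allows $N$ to be much larger than $q$. Let $\nu(y)$ be the number of
solutions of $n^d\equiv y\pmod q$.

\begin{theorem}\label{corr}
Assume \eqref{hyp}. Then $n^d\alpha\bmod1$ is Poissonian along $N_j$ if and
only if
\begin{equation}\label{Tm}
T_m:=\frac1N\sum_{y\bmod q}\Big(\frac{N^*}{q}\,\nu(y)\Big)^m\longrightarrow0
\qquad\text{for every }m\ge2.
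\end{equation}
\end{theorem}

\begin{theorem}\label{spac}
Assume \eqref{hyp}. Then $n^d\alpha\bmod1$ has Poisson spacings along $N_j$ if
and only if
\begin{equation}\label{prob}
\frac1q\,\#\{n\bmod q:\ \nu(n^d)>\varepsilon H\}\longrightarrow0
\qquad\text{for every }\varepsilon>0.
\end{equation}
\end{theorem}

For example, let $M\ll s$, so that $N^*\asymp N$. If $q$ is prime, both
conditions say that $N=o(q)$. If $q$ is a product of distinct odd primes
$p\equiv2\pmod3$, then \eqref{Tm} says the same for $d=3$, but for $d=2$ it
requires $N\prod_{p\mid q}(2-1/p)=o(q)$. So the admissible sequences do depend
on $d$. For prime $q$ and arbitrary $M$, condition \eqref{prob} reads
$H\to\infty$. This gives a second range of Poisson spacings, just beyond
$N=|q\alpha-b|^{-1/d}$.

\begin{corollary}\label{cor}
Suppose that $q_j\to\infty$ and $|\alpha-b_j/q_j|\le q_j^{-d-1+o(1)}$.
\begin{enumerate}
\item $n^d\alpha\bmod1$ is Poissonian with respect to $(b_j/q_j)$ if and only if
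$\log\tilde q_j/\log q_j\to1$.
\item Whatever the factorization of $q_j$, it has Poisson spacings along
$N_j=\lfloor q_j^{1-1/\sqrt{\log\log q_j}}\rfloor$.
\end{enumerate}
\end{corollary}

The possibility that divergent correlations leave the spacings unharmed was
pointed out in \cite[Section 1]{RSZ01}. Our last theorem shows that the exponent
$d+1$ in part (1) is optimal, and that no finite exponent suffices for the
dichotomy of \cite[Theorem 1.1]{FKZ}.

\begin{theorem}\label{sharp}
For every real $\theta>2$ there are an irrational $\alpha$ and reduced fractions
$b_j/q_j$, with $q_j\to\infty$ prime and $|\alpha-b_j/q_j|<q_j^{-\theta}$, such
that for each $d\ge2$ the sequence $n^d\alpha\bmod1$ is Poissonian with respect
to $(b_j/q_j)$ if and only if $d+1\le\theta$.
\end{theorem}

A fixed irrational $\alpha$ can satisfy \eqref{hyp} only if its irrationality
exponent is at least $d+1$. We prove nothing about the conjecture that almost
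every $\alpha$ has Poisson spacings.

The reduction to curves modulo $q$ and the use of Weil's bounds come from
\cite{RSZ01,Z03,FKZ}, and our averaging of point counts follows Kurlberg and
Rudnick \cite{KR99}. Prime powers and the case of small $q$ are treated by
$p$-adic and real stationary phase. The main new difficulty lies near the
threshold, where one residue $y$ has about $H$ roots and these roots can satisfy
linear relations. We sort tuples of roots by the rank of their relations
(Lemma \ref{rank}). This gives an asymptotic formula that remains valid at the
threshold (Theorem \ref{conv}), and it yields necessity as well as sufficiency.

We write $\e(t)=e^{2\pi it}$, and $\omega(k)$ for the number of primes dividing
$k$. Implied constants and the positive constants $c,C$ may depend on $d$, on
the number of points considered, on the test intervals, and on the constants
$A,B$ below. The terms $o(1)$ refer to $j\to\infty$ and are uniform in all
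variables of summation.

\section{Powers modulo $q$}

Let $d_p$ be the number of $d$-th roots of unity in the $p$-adic integers
$\Z_p$, and let $\rho(k)\le2d^{\omega(k)}$ be their number modulo $k$. Let $\Pi$
be the product of the primes $p\mid q$ with $p\mid d$ or $d_p>1$, and let $q_2$
be the product of the $p^e\,\|\,q$ with $e\ge2$. Put
\[
\kappa=\prod_{p^e\|q,\ p\mid\Pi q_2}p^{\lceil e/d\rceil},\qquad
\kappa_2=(\kappa,q_2),\qquad U=q_2/\kappa_2 .
\]
Thus $q\mid n^d$ if and only if $(q/U)\mid n$. We call $g=(n,\kappa)$ the
\emph{type} of $n$, and set
\[
h_g=(q,g^d),\qquad q_g=\frac q{h_g},\qquad u_g=\frac{h_g}g,\qquad
\delta_g=\frac1g\prod_{p\mid\kappa/g}\Big(1-\frac1p\Big).
\]
Comparing exponents gives $(g,\kappa_2)\le u_g^2$ and $u_g\le\min(U,g^d)$. By
inclusion and exclusion,
\begin{equation}\label{sieve}
\#\{n\le X\text{ of type }g\}=\delta_gX+O(2^{\omega(q)}).
\end{equation}
Under \eqref{hyp}, the errors summed over all types are at most $N^{o(1)}$.

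If $n$ has type $g$, the solutions of $n'^{\,d}\equiv n^d\pmod q$ all have type
$g$ and are given, without repetition, by
\begin{equation}\label{fibre}
n'\equiv\zeta n+t\,\frac q{u_g}\pmod q,\qquad
\zeta^d\equiv1\pmod{q_g},\quad t\bmod u_g .
\end{equation}
Indeed, let $p^e\|q$. If $p\nmid\kappa$, then $e=1$ and the $d$-th power map
permutes the residues modulo $p$. If $p\mid\kappa$ and $p^f\|g$, then either
$df\ge e$ and the congruence says that $p^f\mid n'$, or it says that $n'/p^f$
and $n/p^f$ are units with the same $d$-th power modulo $p^{e-df}$. Hence
\[
\nu(n^d)=\mu_g:=u_g\,\rho(q_g).
\]
We write $\mu$ for the random variable $\nu(n^d)$, with $n$ uniform modulo $q$.

\begin{lemma}\label{typical}
Suppose that $H\to\infty$ and $\Prob(\mu>H^2)\to0$. Then
$\omega(\Pi)\ll\log H$, and $\sum_{g>Y}\delta_g\to0$ for some $Y=H^{o(1)}$.
\end{lemma}

\begin{proof}
Each prime $p\mid\Pi$ with $p\nmid dn$ contributes a factor at least $2$ to
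$\mu$. By Markov's inequality, with probability at least $1/3$ a quarter of the
primes of $\Pi$ do not divide $n$. This gives the first claim. It follows that
$\E\log(n,\Pi)=\sum_{p\mid\Pi}(\log p)/p\ll\log\log H$.

Since $g\le(n,\Pi)(n,\kappa_2)$, it remains to treat $(n,\kappa_2)$. Fix
$\varepsilon>0$. The primes $p\le H^\varepsilon$ contribute
$O(\varepsilon\log H)$ to $\E\log(n,\kappa_2)$. The sum of $1/p$ over the larger
primes of $\kappa_2$ tends to $0$. Otherwise, by the Poisson limit theorem, more
than $4/\varepsilon$ of them would divide $n$ with probability bounded below
along a subsequence, contrary to $(n,\kappa_2)\le\mu^2$. So
$\log g/\log H\to0$ in probability.
\end{proof}

If $\omega(P)\ll\log H$ and $0<\gamma<1$ is fixed, then
\begin{equation}\label{rankin}
\prod_{p\mid P}(1+Cp^{-\gamma})\le\exp\big(O((\log H)^{1-\gamma})\big)=H^{o(1)}.
\end{equation}
By Rankin's trick, only $H^{o(1)}$ integers up to $H^{O(1)}$ are then composed
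of primes dividing $P$. We also use freely that $C^{\omega(k)}\le H^{o(1)}$ for
$k\le H^{O(1)}$.

In the next two sections we assume that
\begin{equation}\label{standing}
H\to\infty,\qquad H\le N^{o(1)},\qquad\omega(\Pi)\ll\log H,
\end{equation}
and we only consider types $g\le H^B$, where $B$ is fixed.

\section{Sums along a curve}

Given types $g_1,\dots,g_\ell$ and $\bm a,\bm r\in\Z^\ell$, define
\[
S(\bm a,\bm r)=\frac1q\sum_{y\bmod q}\ \prod_{i=1}^\ell\
\sum_{\substack{n_i\bmod q\text{ of type }g_i\\ bn_i^d\equiv y+a_i}}
\e\Big(\frac{r_in_i}q\Big),\qquad \sigma(\bm a)=S(\bm a,\bm0).
\]
By the Chinese Remainder Theorem these are products of local factors $S_p$ and
$\sigma_p$ over $p^e\|q$. We always have $a_i\ll H$. A star on a sum means that
the $a_i$ are distinct, and we put $\Delta=\prod_{i<i'}(a_i-a_{i'})$.

Let $p\nmid bd\Delta$. By Kummer theory the equations $bn_i^d=y+a_i$ define an
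absolutely irreducible curve over $\mathbf F_p$ (compare
\cite[Proposition 2.1]{FKZ}). Multiplying one $n_i$ by a $d$-th root of unity is
an automorphism of the curve, so no nonzero linear form $\bm r\cdot\bm n$ is
constant on it. By the theorems of Weil \cite{W48} and Bombieri
\cite[Theorem 6]{B66}, the curve has $p+O(\sqrt p)$ points, and
\begin{equation}\label{weil}
\sum_{(y,\bm n)}\e(\bm r\cdot\bm n/p)\ll\sqrt p
\qquad(\bm r\not\equiv\bm0\bmod p).
\end{equation}

Call $p\mid q$ \emph{regular} if $p\nmid dg_1\cdots g_\ell$. If
$p\nmid\kappa$, then $\sigma_p=1$. If $p\mid\kappa$ is regular, the $n_i$ are
units, and Hensel's lemma gives
$\sigma_p=(1-1/p)^\ell(1+\epsilon_p(\bm a))$, where $\epsilon_p$ has period $p$
and mean zero. If also $p\nmid\Pi$, then $\sigma_p=1-\#\{a_i\bmod p\}/p$.
Therefore
\begin{equation}\label{eps}
\epsilon_p(\bm a)\ll
\begin{cases}
p^{-1/2}(p,\Delta)^{1/2},&p\mid\Pi,\\
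p^{-2}(p,\Delta),&p\nmid\Pi.
\end{cases}
\end{equation}
If $\Delta\ne0$, it follows from \eqref{rankin} that the product of $\sigma_p$
over any set of regular primes is at most $H^{o(1)}$.

\begin{lemma}\label{expsum}
If the $a_i$ are distinct and $R=q/(q,r_1,\dots,r_\ell)$, then
$S(\bm a,\bm r)\ll H^CR^{-c}$, where $c$ and $C$ depend only on $d,\ell,B$.
\end{lemma}

\begin{proof}
Let $p^e\|q$, $k=v_p(R)$ and $D=v_p(d\Delta g_1\cdots g_\ell)$. The primes with
$k=D=0$ contribute at most $H^{o(1)}$, and
$C^{\omega(R)}\ll_\varepsilon R^\varepsilon$. So it suffices to prove
\begin{equation}\label{local}
S_p\ll p^{CD-ck}.
\end{equation}
By \eqref{fibre}, each $y\bmod p^e$ carries $O(p^{CD})$ tuples $\bm n$. This
gives \eqref{local} if $k\le20dD$. If $D=0$ and $k=1$, it follows from Hensel's
lemma and \eqref{weil}, since only $O(1)$ points have some $n_i=0$.

Now let $k\ge2$ and $k>20dD$. Then $v_p(n_i)=v_p(g_i)\le D$. After renaming the
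$r_i$, one of them is a unit and
\[
S_p=p^{e\ell}\int_\Omega\e(\bm r\cdot\bm n/p^k)\,dy\,d\bm n,
\]
where $\Omega\subset\Z_p^{\ell+1}$ is defined by $v_p(n_i)=v_p(g_i)$ and
$bn_i^d\equiv y+a_i\pmod{p^e}$. Put $l=\lceil k/2\rceil+3dD$, so that
$k-l\ge k/6$. For $t\in p^l\Z_p$, Hensel's lemma defines
\[
n_i(t)=n_i\Big(1+\frac t{bn_i^d}\Big)^{1/d}
\equiv n_i+\frac{t\,n_i^{1-d}}{bd}\pmod{p^k}.
\]
The map $(y,\bm n)\mapsto(y+t,\bm n(t))$ is a bijection of $\Omega$ whose
Jacobian is a unit. Averaging over $t$ leaves only the points with
$v_p(\sum r_in_i^{1-d})\ge k-l$. At these points $v_p(\sum X_i)\ge k/6$, where
$X_i=r_i\prod_{i'\ne i}n_{i'}^{d-1}$.

The product of $\sum z_iX_i$ over all $\ell$-tuples of complex $d$-th roots of
unity is a form $\Phi(X_1^d,\dots,X_\ell^d)$ with integer coefficients, and it
is divisible by $\sum X_i$. Hence the remaining points have $v_p(G(y))\ge k/6$,
where
\[
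G(y)=\Phi\Big(\Big(r_i^d\prod_{i'\ne i}(y+a_{i'})^{d-1}\Big)_{i\le\ell}\Big).
\]
If $r_i$ is a unit, then
$G(-a_i)=\pm\big(r_i^d\prod_{i'\ne i}(a_{i'}-a_i)^{d-1}\big)^{d^{\ell-1}}$ has
valuation at most $d^\ell D$, and so does the content of $G$. Over
$\overline{\mathbf Q}_p$, write $G$ as a constant times $O(1)$ primitive linear
factors. If $v_p(G(y))\ge k/6>d^\ell D$, one factor has valuation at least
$c(k/6-d^\ell D)$, which confines $y$ to a ball of radius
$p^{-c(k/6-d^\ell D)}$. So in all cases the remaining $y$ have measure
$O(p^{CD-ck})$, and \eqref{local} follows.
\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item If $g_1=\dots=g_\ell=g$ and the $a_i$ are distinct, then
$\sigma(\bm a)\le H^{o(1)}u_g^\ell/h_g$. Moreover $\sigma(\bm a)=0$ unless the
$a_i$ are all congruent modulo $h_g$.
\item Let $g_i\le H^{o(1)}$. If the functions $w_i\ge0$ are supported in
$[-CH,CH]$ and have total variation at most $H^{-1+o(1)}$, then
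\[
\sideset{}{^*}\sum_{\bm a}\sigma(\bm a)\prod_iw_i(a_i)
=\prod_i\Big(\delta_{g_i}\int w_i\Big)+O(H^{-c}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $y+a_i$ must be divisible by $h_g$. By \eqref{fibre}, the primes
dividing $dg$ therefore contribute at most $C^{\omega(dg)}u_g^\ell/h_g$. The
other primes are regular.

(2) Write $\sigma(\bm a)=\sigma_0(\bm a)\sum_Q\epsilon_Q(\bm a)$, where $Q$ runs
over squarefree products of regular primes dividing $\kappa$, and
$\epsilon_Q=\prod_{p\mid Q}\epsilon_p$. The function $\sigma_0$ is at most
$H^{o(1)}$ and has mean $\prod\delta_{g_i}$. It has period
$Q_0=(dg_1\cdots g_\ell)^{d+3}\le H^{o(1)}$, because whether a unit is a $d$-th
power is decided modulo $p^{2v_p(d)+1}$.

First let $Q\le H^{1/3}$. Removing the star costs $H^{-1+o(1)}$. The sum of
$w_i$ over a class modulo $QQ_0$ is $(QQ_0)^{-1}\int w_i+O(H^{-1+o(1)})$, and
$\sigma_0\epsilon_Q$ has mean zero for $Q>1$. So $Q=1$ gives the main term, and
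each $Q$ gives an error $QH^{-1+o(1)}$. These errors total $H^{-1/3+o(1)}$.

For the other $Q$ take $\gamma=1/(4\ell^2)$. By \eqref{eps} and \eqref{rankin},
\[
\sum_{Q>H^{1/3}}|\epsilon_Q(\bm a)|
\le H^{-\gamma/3}\prod_p\big(1+p^\gamma|\epsilon_p(\bm a)|\big)
\le H^{-\gamma/3+o(1)}(\Delta,\Pi)^\gamma .
\]
Finally $(\Delta,\Pi)^\gamma\le1+\sum_{i<i'}(a_i-a_{i'},\Pi)^{1/2}$. The sum of
this over distinct $a_i\ll H$ is
$\ll H^\ell\sum_{t\mid\Pi}t^{-1/2}\le H^{\ell+o(1)}$.
\end{proof}

\section{A convergence theorem}

Changing the signs of $\alpha$ and $b$ if necessary, we assume that
$\lambda=q\alpha-b\ge0$. Write $x=(y+\xi)/q$, with $y\bmod q$ and
$\xi\in[0,1)$ uniform and independent. The points of $\X$ are then
\[
\frac{a-\xi+\lambda n^d}s,\qquad\text{where }a\in\Z,\quad
bn^d\equiv y+a\pmod q .
\]
We call $a$ the \emph{label} of the point. In this section we keep only the $n$
in $(\eta N,N]$, where $0\le\eta\le1/2$. For a bounded interval $I$ put
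\[
J_I(v)=\{t\in(\eta N,N]:\ v+\lambda t^d\in sI\},\qquad w_I(v)=|J_I(v)|/q .
\]
A point with label $a$ lies in $I$ exactly when $n\in J_I(a-\xi)$. The function
$w_I$ is supported on a subinterval of $[-CH,CH]$ of length at most $M+s|I|$.
It is unimodal, since $t^d$ is convex. With $\tau=N^*/N$, a direct computation
gives
\begin{equation}\label{w}
\int w_I=(1-\eta)|I|,\qquad w_I\ll\frac{\eta^{1-d}}H,\qquad
w_I(v)\ll\frac\tau s\Big(1+\frac{|v|}s\Big)^{1/d-1}.
\end{equation}

\begin{theorem}\label{conv}
Assume \eqref{standing} and $\eta\ge H^{-o(1)}$. Let $\G$ be a set of types, all
satisfying $g\le H^{o(1)}$ and $\mu_g\le H^{1+o(1)}$, and keep only the points
with type in $\G$. For bounded intervals $I_1,\dots,I_m\subset I$ put
\[
\vartheta=(1-\eta)\sum_{g\in\G}\delta_g,\qquad
\beta_k=\sum_{g\in\G}\delta_g\mu_g^{k-1}\int w_I^k .
\]
\begin{enumerate}
\item The expected number of $m$-tuples of points in
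$I_1\times\dots\times I_m$ with distinct labels is
$\vartheta^m|I_1|\cdots|I_m|+o(1)$.
\item The expected number of $m$-tuples of distinct points in $I^m$ whose labels
are not all distinct is
$\sum_{\mathcal P}\prod_{V\in\mathcal P}\beta_{|V|}+o(1)$. Here $\mathcal P$
runs over the partitions of $\{1,\dots,m\}$ into fewer than $m$ blocks.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. Unless stated otherwise, they hold in either of
the following settings, for all types under consideration:
\[
\text{(I)}\quad\eta\ge H^{-o(1)},\ \ \mu_g\le H^{1+o(1)};\qquad\qquad
\text{(II)}\quad\eta=0,\ \ \mu_g\tau/s\le H^{o(1)}.
\]
Note that $\tau/s=s^{1/d-1}H^{-1/d}\ge1/H$. So (II) forces $q>\sqrt N$, and in
both settings
\begin{equation}\label{both}
\mu_g\le H^{1+o(1)},\qquad\mu_g\max w_I\le H^{o(1)}.
\end{equation}

Points with a common label are related by \eqref{fibre}, and we first classify
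the multipliers $\zeta$. For each $p$, fix an embedding $\iota_p$ into $\Z_p$ of
the ring generated by the complex $d_p$-th roots of unity. If
$\zeta^d\equiv1\pmod{q_g}$ and $p^e\|q_g$, the structure of $\Z_p^\times$ gives
such a root $z_p$ with
\begin{equation}\label{lift}
\zeta\equiv\iota_p(z_p)\pmod{p^e/(p^e,d)}.
\end{equation}
For each $\zeta$, fix an integer representative and a choice of $(z_p)$, taking
all of these to be $1$ when $\zeta=1$. At most $d$ values of $\zeta$ share the
same $(z_p)$, and $\prod_{p\mid q_g}d_p\le2\rho(q_g)$.

A tuple $\bm\zeta=(\zeta_1,\dots,\zeta_k)$ with $\zeta_1=1$ thus has a
\emph{pattern} $\bm z_p\in\mathbf C^k$ at each $p\mid q_g$. Let $A$ be a large
constant. Call $\bm z$ \emph{heavy} if the product of the $p^e\|q_g$ with
$\bm z_p=\bm z$ exceeds $H^A$. If $q\le\sqrt N$, we also declare $(1,\dots,1)$
heavy. By \eqref{standing} there is always a heavy pattern. Regard the $k$
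coordinates as functions on the set of heavy patterns. The \emph{rank} of
$\bm\zeta$ is the dimension of their span over $\mathbf Q$. We call $\bm\zeta$
\emph{free} if its rank is $k$, and \emph{exceptional} if two of these functions
are equal or opposite.

\begin{lemma}\label{rank}
At most $H^{o(1)}\rho(q_g)^{k'-1}$ tuples $\bm\zeta$ have rank $k'$. If $k'<k$,
the non-exceptional ones occur only for $k'\ge2$, and there are at most
$H^{o(1)}\rho(q_g)^{k'-1-c}$ of them.
\end{lemma}

\begin{proof}
Fix the set of heavy patterns, in $O(1)$ ways, and choose a basis of $k'$
coordinate functions that includes the first. If $d_p=1$ there is only one
pattern at $p$. The primes with $d_p>1$ whose pattern is not heavy have as
product a divisor of $\Pi$ not exceeding $H^{Ad^k}$. By \eqref{rankin} there are
$H^{o(1)}$ choices for these primes and their patterns. At every other prime the
pattern is determined by its basis coordinates, which leaves at most
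$d_p^{k'-1}$ choices. This proves the first claim.

If $k'<k$, some further coordinate equals a rational combination $\sum c_iz_i$
of the basis. If only one $c_i$ is nonzero, it is $\pm1$ and $\bm\zeta$ is
exceptional. Otherwise let $c_ic_{i'}\ne0$ with $i\ne i'$, and let $d_p>1$. On
the group of $k'$-tuples of $d_p$-th roots of unity, the function
$|\sum c_iz_i|^2$ has Fourier coefficient $c_ic_{i'}$ or $2c_ic_{i'}$ at the
character $z_i\bar z_{i'}$. It is therefore not identically $1$, even after the
normalization $z_1=1$. So there are at most $d_p^{k'-1}-1\le d_p^{k'-1-c}$
choices at $p$.
\end{proof}

\begin{lemma}\label{equi}
Let $A$ be large in terms of $d,m,B$. For $i\le\ell$ take distinct labels $a_i$,
types $g_i$, intervals $I_i$, free tuples $(\zeta_{il})_{l\le k_i}$ and integers
$(t_{il})_{l\le k_i}$ with $t_{i1}=0$, where $\sum k_i\le m$. Let $Z$ count the
tuples of integers $n_{il}\in J_{I_i}(a_i-\xi)$ such that $n_{i1}$ has type
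$g_i$ and
\[
bn_{i1}^d\equiv y+a_i,\qquad
n_{il}\equiv\zeta_{il}n_{i1}+t_{il}\,q/u_{g_i}\pmod q .
\]
Then
\[
\E Z=\sigma(\bm a)\int_0^1\prod_iw_{I_i}(a_i-\xi)^{k_i}\,d\xi+O(H^{-3m}).
\]
\end{lemma}

\begin{proof}
By \eqref{both}, $Z$ and $\sigma(\bm a)$ are at most $H^{O(1)}$. We may restrict
$\xi$ to the interval on which every $J_{I_i}(a_i-\xi)$ is nonempty. Let
$\varphi_i(\xi)$ be its left endpoint. If $q\le\sqrt N$, we also discard the
$\xi$ with some $\varphi_i(\xi)=\eta N$; they have measure
$O(s)=O(N^{-1/2})$. Split the remaining interval into $O(H^E)$ intervals $K$ of
length at most $H^{-E}$, where $E$ is a large constant.

For each $K$, give weight $1/q$ to each solution $(y,n_{11},\dots,n_{\ell1})$
modulo $q$, let $\xi$ carry Lebesgue measure on $K$, and map to the point
$\big((n_{il}-\varphi_i(\xi))/q\big)_{i,l}$ of a torus. The image measure has
mass $\sigma(\bm a)|K|$. Its Fourier coefficient at $\bm r=(r_{il})$ has modulus
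\[
|S(\bm a,\bm r')|\,\Big|\int_K\e(F(\xi))\,d\xi\Big|,\qquad
F=\frac1q\sum_i\bar r_i\varphi_i,
\]
where $r_i'=\sum_lr_{il}\zeta_{il}$ and $\bar r_i=\sum_lr_{il}$. We claim that
this is $O(H^{-3E})$ when $0<\|\bm r\|_\infty\le H^E$. By freeness, there are an
index $i$ and a heavy pattern $\bm z$ of $(\zeta_{il})_l$ with
$\psi=\sum_lr_{il}z_l\ne0$.

Suppose first that the prime powers with pattern $\bm z$ have product $Q>H^A$.
The norm of $\psi$ from the $d$-th cyclotomic field is a nonzero integer of size
$O(H^{dE})$, and $\iota_p(\psi)$ divides it for each $p\mid Q$. By \eqref{lift},
$(r_i',Q)\ll H^{dE}$. Hence $R\gg H^{A-dE}$ in Lemma \ref{expsum}, and the claim
follows if $A$ is large.

Otherwise $q\le\sqrt N$ and $\bar r_i\ne0$. We are then in setting (I), with
$M\sim H$ and
\[
\varphi_i=N(X_i/M)^{1/d},\qquad X_i=\xi-a_i+s\inf I_i\in[1,M].
\]
The $X_i$ are at least $1/2$ apart. The derivative $F^{(k)}$ is a nonzero
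constant times $Nq^{-1}M^{-1/d}\sum_i\bar r_iX_i^{1/d-k}$. Put
$\Lambda=Nq^{-1}\max|\bar r_i|\ge\sqrt N$. Each derivative is $O(\Lambda)$, and
inverting a Vandermonde matrix in the $1/X_i$ gives
$\max_{2\le k\le\ell+1}|F^{(k)}(\xi)|\gg\Lambda H^{-C}$. So $K$ splits into
$H^{O(1)}$ intervals, on each of which one of these derivatives is
$\gg\Lambda H^{-C}$ throughout. Van der Corput's lemma bounds the integral over
such an interval by $O((\Lambda H^{-C})^{-1/k})$. The claim follows because
$H\le N^{o(1)}$.

By the Erd\H os--Tur\'an--Koksma inequality, the measure of any box differs from
$\sigma(\bm a)|K|$ times its volume by
$O(\sigma(\bm a)|K|H^{-E}+H^{-3E}\log^mH)$. We bound $Z$ on $K$ from above and
below by replacing each length $w_{I_i}(a_i-\xi)$ by its supremum and infimum.
Intervals longer than $1$ are cut into at most $H$ arcs. Now sum over $K$. Since
the $w_{I_i}$ have total variation at most $H$, the total error is $H^{O(1)-E}$,
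with $O(1)$ independent of $E$. Choose $E$, and then $A$.
\end{proof}

\begin{lemma}\label{crude}
Let $W_g$ be the number of points of type $g$ in $I$. Then
$\E W_g^m\le H^{o(1)}$ for every $m$.
\end{lemma}

\begin{proof}
We first bound tuples of arbitrary types. Group an $m$-tuple of points into
blocks with distinct labels $a_1,\dots,a_\ell$. By \eqref{fibre}, the $i$-th
block has a type $g_i$ and a tuple of multipliers $\bm\zeta_i$, of rank $k_i'$
say. Choose a basis of $k'_i$ coordinates that includes the first. These form a
free tuple, because heavy patterns project to heavy patterns. Given the first
point of the block, each point outside the basis lies in a fixed class modulo
$q/u_{g_i}$, so it has at most $1+u_{g_i}\max w_I\le H^{o(1)}$ values. By Lemma
\ref{equi}, summed over the $t_{il}$, the expected number of tuples with given
blocks, labels, types and multipliers is at most
\begin{equation}\label{upper}
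H^{o(1)}\prod_i\big(u_{g_i}\max w_I\big)^{k_i'-1}\
\sigma(\bm a)\int_0^1\prod_iw_I(a_i-\xi)\,d\xi .
\end{equation}
We have omitted the errors $O(H^{-3m})$, since by \eqref{both} there are at most
$H^{2m+o(1)}$ choices of labels, multipliers and $t_{il}$.

Now let all $g_i=g$. By Lemma \ref{rank} and \eqref{both}, the first product in
\eqref{upper}, summed over the multipliers, is at most $H^{o(1)}$. By Lemma
\ref{count}(1) and unimodality,
\[
\sideset{}{^*}\sum_{\bm a}\sigma(\bm a)\prod_iw_I(a_i-\xi)
\le H^{o(1)}\frac{u_g^\ell}{h_g}(1+\max w_I)
\Big(\frac1{h_g}+\max w_I\Big)^{\ell-1}.
\]
This is at most $H^{o(1)}$, by \eqref{both} and $u_g\le h_g$.
\end{proof}

\begin{lemma}\label{exc}
In setting \textup{(I)}, let $g\le H^{o(1)}$. The probability that $I$ contains
$k$ distinct points of type $g$ with a common label and exceptional multipliers
is at most $H^{-1+o(1)}$.
\end{lemma}

\begin{proof}
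By \eqref{lift}, two of the points are given by distinct integers $n=gf$ and
$n'=gf'$ with
\[
f'\equiv\zeta f\pmod{q_g},\qquad |f-f'|\le qH^{-1+o(1)},\qquad
\zeta=\pm1+vq_g/Q .
\]
Here $\zeta^d\equiv1\pmod{q_g}$, $Q\mid q_g$, $(v,Q)=1$ and $Q\le dH^{Ad^k}$.
Such a $\zeta$ is determined by the sign, by $(Q,\Pi)$, and by its components at
the primes of $(Q,\Pi)$. So there are $H^{o(1)}$ of them. A given $n$ yields a
point in $I$ with probability $|I|/N$. It therefore suffices to show that each
$\zeta$ admits at most $NH^{-1+o(1)}$ pairs.

For the sign $+$ we have $f'-f=lq_g/Q$, with $0<|l|\le QH^{-1+o(1)}$ and
$vf\equiv l\pmod Q$. Each $l$ gives $O(N/Q)$ values of $f$, which proves the
bound. We used only $Q\le N$, so this argument covers every $\zeta$ when
$q\le\sqrt N$.

For the sign $-$ and $q>\sqrt N$ we have $f'+f=lq_g/Q$, with $0<l\le2NQ/q_g$ and
$vf\equiv l\pmod Q$. Each $l$ confines $f$ to an interval of length
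$qH^{-1+o(1)}\ge Q$, and so gives at most $qH^{-1+o(1)}/Q$ values. The bound
follows since $q/q_g\le H^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Group the tuples by labels into blocks of sizes $k_1,\dots,k_\ell$. Note that
$\#\G\le H^{o(1)}$. By Lemmas \ref{crude} and \ref{exc} and the Cauchy--Schwarz
inequality, the tuples with an exceptional block contribute at most
$H^{-1/2+o(1)}$.

Suppose that some block is neither free nor exceptional. By Lemma \ref{rank},
its factor in \eqref{upper}, summed over its multipliers, is at most
\[
H^{o(1)}\rho(q_g)^{k'-1-c}H^{1-k'}\le H^{-c+o(1)}.
\]
The other blocks give $H^{o(1)}$, and the sum over $\bm a$ is $O(1)$ by Lemma
\ref{count}(2). So these tuples also contribute $o(1)$.

There remain the tuples all of whose blocks are free. Their points are
automatically distinct. By Lemma \ref{rank}, a free block of size $k$ and type
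$g$ has $\mu_g^{k-1}+O(H^{k-2+o(1)})$ choices of $(\bm\zeta,\bm t)$. Apply Lemma
\ref{equi}, and then Lemma \ref{count}(2) with the weights
$H^{k_i-1}w_{I_i}(\,\cdot-\xi)^{k_i}$, where all $I_i=I$ in part (2). For given
types the result is
\[
\prod_{i=1}^\ell\Big(\delta_{g_i}\mu_{g_i}^{k_i-1}\int w_{I_i}^{k_i}\Big)
+O(H^{-c}).
\]
Summing over the types proves both statements.
\end{proof}

\section{Necessary and sufficient conditions}

If $\vartheta\to1$ and $\beta_k\to0$ for all $k\ge2$ and all $I$, Theorem
\ref{conv} shows that the factorial moment measures of the points kept converge
to Lebesgue measure. We use this in both proofs below. Let $W(I)$ be the number
of all points of $\X$ in $I$, so that $\E W(I)=|I|$.

\begin{proof}[Proof of Theorem \ref{spac}]
\emph{Sufficiency.} Since $\mu\ge1$, condition \eqref{prob} gives $H\to\infty$,
and Lemma \ref{typical} applies. Choose $\varepsilon\to0$ so slowly that
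$\Prob(\mu>\varepsilon H)\to0$. Then choose $\eta\to0$ with $\eta\ge H^{-o(1)}$
and $\varepsilon\eta^{1-d}\to0$. For $\G=\{g\le Y:\mu_g\le\varepsilon H\}$ we
have $\vartheta\to1$, and $\beta_k\ll(\varepsilon\eta^{1-d})^{k-1}$ by
\eqref{w}. So the points kept converge to the Poisson process. By \eqref{sieve}
only $o(N)$ integers were omitted, and a bounded interval contains an omitted
point with probability $o(1)$.

\emph{Necessity.} Suppose that the spacings are Poisson. Each $W(I)$ is then
uniformly integrable, since it converges in distribution to a variable with the
same mean.

We first show that $H\to\infty$. Otherwise $s$ and $M$ have finite limits along
a subsequence; let $M\to M_0$. For $t$ uniform in $[0,1]$, the law of
$M_0t^d\bmod1$ is an atom or has unbounded density. Hence for some integer
$k\ge1$
\[
\frac1N\sum_{n\le N}\e(kq\alpha n^d)\longrightarrow
\int_0^1\e(kM_0t^d)\,dt\ne0 .
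\]
The left side equals $\E[\e(kqx)G]$, where
$G=L^{-1}\sum_{P\in\X\cap[0,L]}\e(ksP)$. As $\E\,\e(kqx)=0$, its modulus is at
most $\E|G-\E G|$. For the Poisson process $G$ has variance $1/L$, so uniform
integrability bounds this by $L^{-1/2}+o(1)$. For large $L$ we have a
contradiction.

Next take $I=[0,1]$ and a large constant $K$. At most $q/(KH)$ residues have
more than $KH$ roots, and for each $\xi$ at most $H+1$ labels can give points in
$I$. So $I$ contains a point with $\nu(n^d)>KH$ with probability $O(1/K)$. By
\eqref{sieve}, the expected number of such points is $\Prob(\mu>KH)+o(1)$.
Uniform integrability now gives
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{j\to\infty}\Prob(\mu>KH)=0.
\end{equation}

In particular Lemma \ref{typical} applies. Fix $K$ and $\eta>0$, take
$\G=\{g\le Y:\mu_g\le KH\}$, and let $W'\le W(I)$ count the points kept. By
Theorem \ref{conv}, $W'$ has bounded third moment and
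$\E W'(W'-1)=\vartheta^2+\beta_2+o(1)$. Thus $W'(W'-1)$ is uniformly integrable,
and comparison with the Poisson limit of $W(I)$ gives
$\vartheta^2+\beta_2\le1+o(1)$. By the Cauchy--Schwarz inequality
$\int w_I^2\ge1/(4H)$. Hence
\[
\frac\varepsilon4\,\Prob(\varepsilon H<\mu\le KH)\le\beta_2+o(1)
\le1-\vartheta^2+o(1).
\]
Letting $\eta\to0$ and $K\to\infty$, and using \eqref{tight}, we obtain
\eqref{prob}.
\end{proof}

For the correlations we use the divergence principle of \cite{RSZ01} in the
following form. Suppose that $n^d\alpha\bmod1$ is Poissonian, and that disjoint
sets $E_i\subset\{1,\dots,N\}$ are each mapped by $n\mapsto n^d\alpha$ into an
arc of length $2/N$. With probability at least $1/N$, every element of a given
$E_i$ yields a point in $[0,3]$. Therefore
\begin{equation}\label{div}
\frac1N\sum_i(\#E_i)^m\le\E\,W([0,3])^m\ll1\qquad\text{for every }m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{corr}]
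Recall that $\tau=N^*/N\le1$ and $s=\tau^dH$. We have
\[
T_m=\tau\,\E(\mu\tau/s)^{m-1}=\tau\sum_g\delta_g(\mu_g\tau/s)^{m-1}.
\]

\emph{Necessity.} The sets $E_y=\{n\le N^*:n^d\equiv y\bmod q\}$ satisfy
\eqref{div}. Since $\#E_0=\lfloor U\tau/s\rfloor$, we get
$U\tau/s\le N^{o(1)}$. With \eqref{hyp} and $\tau/s=s^{1/d-1}H^{-1/d}$, this
gives
\begin{equation}\label{U}
U\le N^{o(1)},\qquad N^*\ge N^{1-o(1)},\qquad\max_g\mu_g\tau/s\le N^{o(1)}.
\end{equation}
So the types with $\delta_g<N^{-1/2}$ contribute $o(1)$ to $T_m$. For any other
type, \eqref{sieve} gives at least $\delta_gN^*/2$ integers $n\le N^*$. They lie
in $q\delta_g/\mu_g$ of the sets $E_y$, and by H\"older's inequality these sets
contribute at least $2^{-m}\tau\delta_g(\mu_g\tau/s)^{m-1}$ to \eqref{div}.
Hence $T_m\ll1$ for all $m$. By the Cauchy--Schwarz inequality,
\[
T_m\le\varepsilon^{m-1}
+\Big(T_{2m-1}\,\tau\,\Prob(\mu>\varepsilon\tau^{d-1}H)\Big)^{1/2}.
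\]
The spacings are Poisson, so \eqref{prob} holds. Thus the last term tends to
$0$, both along subsequences where $\tau\to0$ and along those where $\tau$ is
bounded below. This proves \eqref{Tm}.

\emph{Sufficiency.} We have $T_2\ge\E\mu/H$, so $H\to\infty$ and Lemma
\ref{typical} applies. Also $T_3\ge\tau^{-1}H^{-2}$, so eventually
$\tau\ge H^{-2}$. The type $g=\kappa_2$ has $\mu_g=U\rho(q/q_2)$ and
$\delta_g\gg U^{-2}H^{-1}$. Put $X=\mu_{\kappa_2}\tau/s\ge U/H$. From $T_m\ll1$
we get
\[
X^{m-1}\ll H^3U^2\le H^5X^2\qquad\text{for every }m,
\]
and hence $X\le H^{o(1)}$. It follows that $\kappa_2\le U^2\le H^3$ and
$\omega(\kappa)\ll\log H$. Since
$\mu_g\le2d^{\omega(\kappa_2)}\mu_{\kappa_2}$, every type satisfies the
inequality in (II). In particular $W(I)\le H^3$.

For any $Y$, the proportion of $n\le N$ whose type exceeds $Y$ is at most
\begin{equation}\label{tail}
\sum_{g\mid\kappa,\ g>Y}\frac1g\le Y^{-1/2}H^{o(1)}
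\end{equation}
by \eqref{rankin}, with $o(1)$ independent of $Y$. Fix $m$ and take $B=14m$.
There are $H^{o(1)}$ types $g\le H^B$, and to these we apply Lemma \ref{crude}
with $\eta=0$. Together with \eqref{tail} this gives
\[
\E W(I)^{2m}\le H^{o(1)}+H^{6m}H^{-7m+o(1)}\le H^{o(1)}.
\]

Now take $\G=\{g\le Y\}$ and $\eta=1/Y$. By \eqref{tail} and the Cauchy--Schwarz
inequality, the $m$-tuples in $I^m$ that involve an omitted point have expected
number at most $Y^{-1/4}H^{o(1)}$. We can choose $Y\le H^{o(1)}$ so large that
this tends to $0$ and $\vartheta\to1$. The last bound in \eqref{w} gives
$\int w_I^k\ll s(\tau/s)^k$ for $k\ge3$, so $\beta_k\ll T_k\to0$. Finally
$\beta_2\le(\beta_1\beta_3)^{1/2}\to0$. Theorem \ref{conv} completes the proof.
\end{proof}

\section{The Diophantine hypothesis}

\begin{proof}[Proof of Corollary \ref{cor}]
Every sequence $N=q^{1+o(1)}$ satisfies \eqref{hyp}.

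(1) If $q=\tilde qv^2$, then $v\le U\le v^2$. So the condition on $\tilde q$
says that $U\le q^{o(1)}$. This is necessary by \eqref{U}. If it holds, then
$\max_g\mu_g\le2d^{\omega(q)}U\le q^{o(1)}$. Choose $N=q^{1-o(1)}$ with
$s/\max_g\mu_g\to\infty$. Then $T_m\le(\max_g\mu_g/s)^{m-1}\to0$.

(2) The type of a random residue satisfies
$\E\log g\le\sum_{p\mid q}(\log p)/(p-1)\ll\log\log q$. Hence, with probability
$1-o(1)$,
\[
\mu\le2d^{\omega(q)}g^d\le q^{O(1/\log\log q)}.
\]
As $H\ge s\ge q^{1/\sqrt{\log\log q}}$, condition \eqref{prob} holds.
\end{proof}

The last proof adapts the device of \cite[Theorem 4]{RSZ01}, where a fraction
with square denominator is placed next to $b/q$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $d>\theta-1$, and choose $\gamma$ with $\max(1/2,(\theta-1)/d)<\gamma<1$.
For a large prime $q$ and an integer $v\in(q^\gamma,2q^\gamma]$, consider the
integers $a,b$ with $bv^d-aq=1$. Then $b\equiv\bar v^{\,d}\pmod q$, where
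$v\bar v\equiv1$. Weil's bound
$\sum_{v=1}^{q-1}\e((h\bar v^{\,d}+h'v)/q)\ll\sqrt q$, valid for $q\nmid h$,
gives by completion
\[
\sum_{q^\gamma<v\le2q^\gamma}\e(h\bar v^{\,d}/q)\ll\sqrt q\,\log q=o(q^\gamma).
\]
So the fractions $b/q$, and with them the fractions $a/v^d$, become dense in
$\R$ as $q\to\infty$. Let $\mathcal A_d$ be the set of $\alpha$ such that, for
infinitely many primes $q$, one of these fractions satisfies
$|\alpha-a/v^d|<q^{-d-2}$. It is a dense $G_\delta$ set. By Baire's theorem
there is an irrational $\alpha$ lying in $\mathcal A_d$ for every $d>\theta-1$.

Let $(b_j/q_j)$ list all reduced fractions with prime denominator and
$|\alpha-b_j/q_j|<q_j^{-\theta}$. For each $d>\theta-1$ the list contains
infinitely many of the fractions $b/q$ above, because
\[
|\alpha-b/q|<q^{-d-2}+q^{-1-d\gamma}<q^{-\theta}.
\]
For these $q$ and any $N=q^{1+o(1)}$, each multiple $n\le N$ of $v$ has
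$n^d\alpha$ within $N^dq^{-d-2}<1/N$ of an integer. There are
$N^{1-\gamma+o(1)}$ such multiples, so \eqref{div} fails for large $m$. Hence
$n^d\alpha\bmod1$ is not Poissonian with respect to $(b_j/q_j)$. If instead
$d+1\le\theta$, it is Poissonian with respect to $(b_j/q_j)$ by Corollary
\ref{cor}(1).
\end{proof}

\end{document}
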